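# Completeness of Euler equations on the Virasoro group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, at nonzero central charge, wave breaking on the Virasoro group occurs for only one Sobolev metric. For every real $s\ge 0$ other than $s=1$, each geodesic of the right-invariant $H^s$ metric with nonzero central charge remains smooth for all time, whatever the size of its initial velocity. The same holds for the homogeneous metrics on the Virasoro group modulo rotations. The excluded value gives the Camassa–Holm and Hunter–Saxton equations.

We also show that for an arbitrary classical elliptic inertia operator of order greater than one, all such geodesics are complete if and only if the order is different from two. The proof does not use integrability. It relies on the conservation of energy and on the dispersion produced by the Gelfand–Fuchs cocycle.

## 1. Introduction

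The first global question about a Riemannian metric is whether its geodesics can be continued for all time. For a right-invariant metric on the Virasoro group this is a question about the Euler equation
$$m_t+vm_x+2v_xm=c\,v_{xxx},\qquad m=Av,\qquad x\in S^1, \tag{1.1}$$
where $A$ is the inertia operator and the constant $c$ is the central charge. The choice $A=1$ gives the Korteweg–de Vries equation [OK], and $A=1-\partial_x^2$ gives the Camassa–Holm equation [Mi]. Khesin and Misiołek [KM] extended this picture to homogeneous spaces, where $A=-\partial_x^2$ gives the Hunter–Saxton equation, and described the bihamiltonian structures of all three. These equations behave very differently. Smooth solutions of KdV are global [BS], while those of CH and HS can break [CH, CE, HS].

The three metrics belong to the Sobolev scales $A=(1-\partial_x^2)^s$ and $A=(-\partial_x^2)^s$. Completeness in these scales has been studied mostly for $c=0$, that is, on the diffeomorphism group of the circle. There it holds for $s>3/2$ [EK] and for $s=3/2$ [PW, BKP]. It fails for $s=0$ and $s=1$, and for the homogeneous metric with $s=1/2$ every nonconstant solution breaks down [PW]. Bauer, Preston and Valletta [BPV] conjectured, in the Euclidean setting, that $n/2+1$ is the exact threshold in dimension $n$, and breakdown at fractional orders is the subject of the recent preprint [Fr]. For the local theory on the Virasoro group at integer $s$, see [CKKT]. To our knowledge, global existence with $c\neq0$ was not known for any $s$ strictly between $0$ and $3/2$.

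The main result of this paper is that for $c\ne0$ there is no threshold: *all smooth solutions are global for every $s\ge0$, with the single exception of $s=1$.* The dispersive term in (1.1) has order $3-2s$, which can be arbitrarily small, and on the circle it produces no decay. By comparison, dispersion of order less than one does not prevent gradient blow-up for the Burgers equation [OP].

In Section 2 we state the results, and in Section 3 we study the dispersion relation. Sections 4–5 contain the main step, the construction of an energy which is equivalent to a high Sobolev norm and whose growth is controlled, up to a logarithm, by the length of the velocity vector. In Section 6 we treat metrics without rotational symmetry, and in Section 7 the metrics of order one. The local theory and the routine case $s\ge3/2$ are in the Appendix.

Our construction builds on several known ideas. These are normal forms [Sh], their use for periodic KdV [BIT] and for equations with at least Benjamin–Ono dispersion [MV], modified energies [HITW], and the balanced energy estimates of Ai, Ifrim and Tataru [AIT]. Building a correction one dyadic scale at a time, with the help of a frequency envelope, goes back to Tao's work on wave maps [Ta]; see also [HIKK]. Here this is done to the symbol of the energy, and the degree of the correction grows with the frequency.

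## 2. The completeness properties of right-invariant metrics

Let $S^1=\mathbb R/2\pi\mathbb Z$. We denote by $Vir$ the Virasoro group and by $vir=vect(S^1)\oplus\mathbb R$ its Lie algebra, with the conventions of [KM].

**2.1 Definition.** An *inertia operator* is a real, symmetric, positive definite operator $A$ on $C^\infty(S^1)$. The quadratic form $\int vAv\,dx+c^2$ on $vir$ extends to a right-invariant metric on $Vir$. The velocity $(v\partial_x,c)$ of a geodesic, carried to the identity, satisfies (1.1) and $c_t=0$, see [KM, Section 3]. We call the metric *complete at charge $c$* if (1.1) has a smooth solution on $S^1\times\mathbb R$ for every smooth initial condition.

Such a solution gives a geodesic defined for all time: one integrates the vector field $v$ and finds the central coordinate by a quadrature.

**2.2 Example.** The $H^s$ metric corresponds to $A=(1-\partial_x^2)^s$. The operator $(-\partial_x^2)^s$, taken to be zero on constants, defines the $\dot H^s$ metric on $Vir/\mathrm{Rot}(S^1)$, see [KM, Section 4]. In this case the geodesics are described by (1.1) with $v$ of zero mean.

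**2.3 Theorem.** *Let $s\ge0$ and $c\neq0$.*

*1) The $H^s$ metric on $Vir$ is complete at charge $c$ if and only if $s\ne1$.*

*2) The $\dot H^s$ metric on $Vir/\mathrm{Rot}(S^1)$ is complete at charge $c$ if and only if $s\neq1$.*

For $s>1/2$ the answer depends only on the order of the metric, and no symmetry is needed.

**2.4 Theorem.** *Let the inertia operator $A$ be a classical elliptic pseudodifferential operator of order $2s>1$, and let $c\ne0$. The corresponding metric on $Vir$ is complete at charge $c$ if and only if $s\neq1$.*

**2.5 Remark.** The following heuristic suggests why the order plays so small a role. A wave of frequency $K$ and unit energy has $\sup|v_x|^2\lesssim K^{3-2s}$. The cocycle makes this wave oscillate in time with frequency $|c|K^{3-2s}$. If the stretching caused by $v_x$ averages out to first order, what remains is the ratio of these two quantities. This ratio is bounded uniformly in $K$, for any $s$. The averaging fails when all short waves travel at the same speed, which happens at $s=1$.

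## 3. The dispersion relation of the Euler equation

We write $f=\sum f_ke^{ikx}$, $D=-i\partial_x$ and $\langle k\rangle=(1+k^2)^{1/2}$. We put $(f,g)=\sum f_k\bar g_k$, $\|f\|_r=\|\langle D\rangle^rf\|$ and $\|f\|^2=(f,f)$. We also set $\mathcal L_vm=vm_x+2v_xm$. Replacing $m(x,t)$ by $c^{-1}m(x,t/c)$, we assume from now on that $c=1$.

**3.1 Definition.** A smooth even function $b:\mathbb R\to\mathbb R$ is *regular of order $-2s$* if it is positive at the nonzero integers and extends holomorphically to a sector $\{|\xi|>\xi_0,\ |\arg\xi|<\vartheta\}$, in which $\xi^{2s}b(\xi)\to1$ at infinity.

In both parts of Theorem 2.3 we have $v=b(D)m$ with $b$ regular. The sufficiency in that theorem is therefore contained in the following statement.

**3.2 Theorem (= 2.3′).** *Let $b$ be regular of order $-2s$, where $s\ge0$ and $s\ne1$. Then equation (1.1) with $v=b(D)m$ has a unique global smooth solution for every smooth initial condition. For every $r$ there is a constant $C$, depending on the solution, such that*
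$$\|m(t)\|_r\le Ce^{C|t|}\quad (s<1\text{ or }s>3/2),\qquad \|m(t)\|_r\le \exp(Ce^{C|t|})\quad(1<s\le3/2).$$

In Fourier variables the equation reads
$$m_t+i\omega(D)m+\tfrac12\mathcal N(m,m)=0,\qquad \mathcal N(f,g)=i\sum_{p,q}\nu(p,q)f_pg_qe^{i(p+q)x}, \tag{3.1}$$
where
$$\omega(\xi)=\xi^3b(\xi),\qquad \nu(p,q)=(2p+q)b(p)+(2q+p)b(q).$$
It conserves $\int m\,dx$ and $\int vm\,dx$. Hence every solution satisfies
$$\|m(t)\|_{-s}\le M \tag{3.2}$$
for some constant $M$.

Cauchy's estimates give $|b^{(j)}(\xi)|\lesssim\langle\xi\rangle^{-2s-j}$. Since $\nu=(p+q)(b(p)+b(q))+pb(p)+qb(q)$ and $\xi b(\xi)$ is odd, we have
$$|\nu(p,q)|\lesssim|p+q|\langle q\rangle^{-2s}\qquad\text{if }\langle p\rangle\asymp\langle q\rangle. \tag{3.3}$$

Until the end of Section 5 we assume that $0\le s<3/2$ and $s\ne1$, and we put
$$\gamma=\tfrac32-s>0,\qquad \alpha=2-2s=2\gamma-1\neq0,\qquad \Omega(p,q)=\omega(p)+\omega(q)-\omega(p+q).$$
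In a smaller sector $\omega'(\xi)=2\gamma\xi^\alpha(1+o(1))$. Let $U_N$ be the complex $\vartheta_0N$-neighbourhood of $[N/4,4N]$, where $\vartheta_0>0$ is small and fixed. For large $N$, on $U_N+[-N/8,N/8]$ we have
$$|b|+N|b'|\lesssim N^{-2s},\qquad \operatorname{Re}\omega'\asymp|\omega'|\asymp N^\alpha. \tag{3.4}$$

**3.3 Proposition.** *There are a number $R_0$ and a power of two $\kappa\le2^{-8}$ with the following properties.*

*1) If $p,q$ are real and $\mu=\min(|p|,|q|,|p+q|)\ge R_0$, then $|\Omega(p,q)|\gtrsim\mu^{2\gamma}$.*

*2) If $p$ is real, $R_0\le|p|\le2\kappa N$ and $\xi\in U_N$, then*
$$|\Omega(p,\xi)|\asymp|p|\max(|p|^\alpha,N^\alpha),\qquad|p\,\partial_p\Omega(p,\xi)|\lesssim|\Omega(p,\xi)|.$$

**Proof.** 1) The function $\Omega$ is odd, and it is symmetric in $p$, $q$, $-p-q$. So we may assume that $0<p\le q$. Then
$$\Omega=\omega(p)-\int_q^{q+p}\omega'=X(1+o(1))-Y(1+o(1))\qquad\text{as }p\to\infty,$$
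where $X=p^{2\gamma}$ and $Y=(q+p)^{2\gamma}-q^{2\gamma}$. By monotonicity in $q$, we have $Y/X\ge2^{2\gamma}-1>1$ if $\alpha>0$, and $Y/X\le2^{2\gamma}-1<1$ if $\alpha<0$. In both cases $|X-Y|\gtrsim X+Y$.

2) We have $|\omega(p)|\asymp|p|^{1+\alpha}$, while $|\omega(\xi+p)-\omega(\xi)|\asymp|p|N^\alpha$ by (3.4). Since $\alpha\neq0$, one of these terms dominates the other when $\kappa$ is small. Finally, $\partial_p\Omega=\omega'(p)-\omega'(\xi+p)$. $\square$

**3.4 Remark.** This proposition is where the hypothesis $s\neq1$ enters, and its failure is related to the bihamiltonian structure. Linearize (1.1) at a constant $\bar m$. Up to a linear term, the frequencies are $k(2\bar m+ck^2)b(k)$. They are linear in $k$ exactly when $A$ is proportional to $2\bar m-c\,\partial_x^2$ on functions of zero mean. These are the inertia operators of the CH and HS family, and $(\bar m,c)$ is then a multiple of the freezing point found in [KM, Section 5].

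## 4. An energy adapted to the low frequencies

Let $m$ be a smooth solution satisfying (3.2), and fix $r\ge8$. The letters $K,L,N,P,\Lambda$ denote powers of two. The large parameter $\Lambda\ge R_0$ will be chosen last. Implied constants may depend on $b$, $M$ and $r$, but not on $t$ or on these powers of two.

Fix an even function $\chi$, nonincreasing on $\mathbb R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, which satisfies the Gevrey bounds $|\chi^{(n)}|\le C^{n+1}n!^2$. Put $\chi_K(\xi)=\chi(\xi/K)$ and $\psi_K=\chi_K-\chi_{K/2}$. We write $\chi_Km$ for $\chi_K(D)m$, and similarly for $\psi_K$.

Let $\delta=\frac12\min(\gamma,\frac12)$ and
$$d_K^2=\sum_k\min(1,\langle k\rangle/K)^{2\delta}\langle k\rangle^{-2s}|m_k|^2.$$
Then $d_K\le M$, and $K^\delta d_K$ is nondecreasing. The Cauchy–Schwarz inequality gives
$$\sum_{|k|\le4K}|m_k|\lesssim K^{2-\gamma}d_K,\qquad\sum_{|k|\le4K}\big(\langle k\rangle^{1-2s}+K^{1-2s}\big)|m_k|\lesssim K^\gamma d_K. \tag{4.1}$$
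Summing first over $K$, and then splitting the sum over $k$ at $\langle k\rangle=2+\|m\|_r$, we also get
$$\sum_{K\ge1}d_K^2\lesssim\sum_k\log(2\langle k\rangle)\langle k\rangle^{-2s}|m_k|^2\lesssim\log(2+\|m\|_r). \tag{4.2}$$

Now fix $N\ge\Lambda/\kappa$. We look for a quadratic form on waves of frequency about $N$ which is almost unaffected by the frequencies of $m$ below $\kappa N$.

**4.1 Definition.** A *symbol* is a finite sum $\sigma(x,\xi)=\sum_le^{ilx}f_l(\xi)$ with smooth compactly supported $f_l$. We set
$$\operatorname{Op}(\sigma)w=\sum_q\sigma(x,q)w_qe^{iqx},\qquad|\sigma|_\rho=\sum_l\sum_{n\ge0}\frac{(\rho N)^n}{n!^2}\sup|f_l^{(n)}|\qquad(0<\rho\le1).$$

Our initial symbol is $\sigma_\Lambda=\psi_N(\xi)1_{\xi>0}$. We fix $\rho_0$ so small that $|\sigma_\Lambda|_{\rho_0}\lesssim1$.

Every symbol below is obtained from $\sigma_\Lambda$ by operations which, taken together, move the support in $\xi$ and the spectrum in $x$ by at most $10\kappa N$. Consequently its support lies in $[N/4,4N]$, and $\operatorname{Op}(\sigma)=\Pi\operatorname{Op}(\sigma)\Pi$, where $\Pi$ is the projection onto the frequencies in this interval. The $L^2$ operator norm of $\operatorname{Op}(\sigma)$ is at most $|\sigma|_\rho$.

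The norms $|\cdot|_\rho$ are invariant under shifts in $\xi$, and they are submultiplicative by the Leibniz rule. By Cauchy's estimates, multiplication by a holomorphic function on $U_N$ has norm at most a constant times its supremum. Finally, since $(n+1)^2(\rho'/\rho)^n\lesssim(1-\rho'/\rho)^{-2}$, we have
$$|N\partial_\xi\sigma|_{\rho'}\lesssim(\rho-\rho')^{-2}|\sigma|_\rho\qquad(\rho'<\rho). \tag{4.3}$$

Let $\mathcal N_K=\mathcal N(\chi_Km,\cdot)$. Suppose that $w_t+i\omega(D)w+\mathcal N_Kw=h$, and let $\Sigma=\operatorname{Op}(\sigma)$ with $\sigma$ depending on time. Then
$$\frac d{dt}(\Sigma w,w)=(\operatorname{Op}(\mathcal D_K\sigma)w,w)+(\Sigma h,w)+(\Sigma w,h), \tag{4.4}$$
where $\operatorname{Op}(\mathcal D_K\sigma)=\Sigma_t+i[\omega(D),\Sigma]-\mathcal N_K^*\Sigma-\Sigma\mathcal N_K$. For $\sigma=e^{ilx}f(\xi)$, the last two terms have the symbol
$$i\sum_p\chi_K(p)m_pe^{i(l+p)x}\big[\nu(-p,\xi+l+p)f(\xi)-\nu(p,\xi)f(\xi+p)\big].$$
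Separating the value of the bracket at $l=0$, we obtain
$$\mathcal D_K=\partial_t+(\chi_Kv)\partial_x+\mathcal W+\mathcal S[\chi_Km]+\mathcal E[\chi_Km]. \tag{4.5}$$
Here
$$\mathcal W(e^{ilx}f)=i\big(\omega(\xi+l)-\omega(\xi)\big)e^{ilx}f,\qquad\mathcal S[u]=i\sum_pu_pe^{ipx}S_p,$$
$$\mathcal E[u](e^{ilx}f)=i\sum_pu_pe^{i(l+p)x}\big[(2\xi+2l+p)b(\xi+l+p)-(2\xi+p)b(\xi+p)\big]f.$$
The operator $S_p$ acts in the variable $\xi$ only:
$$\begin{aligned}S_pf&=\nu(-p,\xi+p)f(\xi)-\nu(p,\xi)f(\xi+p)\\&=\big[(2\xi+p)(b(\xi+p)-b(\xi))-3pb(p)\big]f(\xi)-\nu(p,\xi)\int_0^pf'(\xi+\tau)\,d\tau.\end{aligned}$$

Let $p$ be real with $|p|\le2\kappa N$. Then $N^{-2s}\lesssim\langle p\rangle^{-2s}$, and $|\nu|+\langle p\rangle|\partial_p\nu|\lesssim N\langle p\rangle^{-2s}$ on $U_N$. The last formula and (4.3) give
$$|S_pf|_{\rho'}+\langle p\rangle|\partial_pS_pf|_{\rho'}\lesssim(\rho-\rho')^{-2}\langle p\rangle^{1-2s}|f|_\rho. \tag{4.6}$$
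Let $K\le\kappa N$, and let $u$ be one of $\chi_Km$, $\chi_{K/2}m$, $\psi_Km$. By (3.4), (4.1) and (4.6),
$$\begin{gathered}|\mathcal W\sigma|_\rho\lesssim N^\alpha|\partial_x\sigma|_\rho,\qquad|\mathcal E[u]\sigma|_\rho\lesssim K^{\gamma-1}d_K|\partial_x\sigma|_\rho,\\|\mathcal S[u]\sigma|_{\rho'}\lesssim(\rho-\rho')^{-2}K^\gamma d_K|\sigma|_\rho.\end{gathered} \tag{4.7}$$

The term $\mathcal S$ describes the stretching of short waves by long ones. We remove it one scale at a time. For $\Lambda<K\le\kappa N$ define
$$\phi_K(p)=\frac{\psi_K(p)}{\Omega(p,\xi)}S_p,\qquad\mathcal T_K[u]=\sum_pu_pe^{ipx}\phi_K(p),\qquad\mathcal T_K=\mathcal T_K[m],$$
and then
$$\sigma_K=(1+\mathcal T_K)\sigma_{K/2}. \tag{4.8}$$
Each $\sigma_K$ is a polynomial in finitely many Fourier coefficients of $m$, and its spectrum in $x$ lies in $[-4K,4K]$.

Put
$$\lambda_K=(K/N)^{\max(\alpha,0)}\le1,\qquad\varepsilon_K=\lambda_KK^{-\gamma}d_K.$$
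By Proposition 3.3, $|\Omega|\asymp K^{2\gamma}/\lambda_K$ on the support of $\psi_K$. Therefore (4.6) and (4.1) give
$$|\phi_K(p)f|_{\rho'}+K|\partial_p\phi_K(p)f|_{\rho'}\lesssim(\rho-\rho')^{-2}\lambda_KK^{-2}|f|_\rho, \tag{4.9}$$
$$|\mathcal T_K\sigma|_{\rho'}\lesssim(\rho-\rho')^{-2}\varepsilon_K|\sigma|_\rho. \tag{4.10}$$

Each step of (4.8) costs a derivative in $\xi$, and the number of steps grows with $N$. The Gevrey norms absorb this loss.

**4.2 Proposition.** *Let $\rho_0/16\le\rho\le\rho_0$, and let $\Lambda$ be large enough. If $y_K=(1+\mathcal T_K)y_{K/2}+z_K$ for $\Lambda<K\le\kappa N$, then*
$$|y_K|_{\rho/2}\le2\Big(|y_\Lambda|_\rho+\sum_L|z_L|_\rho\Big).$$

**Proof.** Write $K=2^j\Lambda$ and $\rho^{(j)}=\frac\rho2\big(1+\frac1{j+1}\big)$. By (4.10), the norm of $\mathcal T_K$ from $|\cdot|_{\rho^{(j-1)}}$ to $|\cdot|_{\rho^{(j)}}$ is at most $Cj^42^{-\gamma j}\Lambda^{-\gamma}$. For large $\Lambda$ we have $\prod_j(1+Cj^42^{-\gamma j}\Lambda^{-\gamma})\le2$. $\square$

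In particular, $|\sigma_K|_{\rho_0/2}\lesssim1$, and hence $|\sigma_K-\sigma_{K/2}|_{\rho_0/4}\lesssim\varepsilon_K$. It follows that
$$|\sigma_K-\sigma_\Lambda|_{\rho_0/4}\lesssim\Lambda^{-\gamma},\qquad|\partial_x\sigma_{K/2}|_{\rho_0/4}+|\partial_x\sigma_K|_{\rho_0/4}\lesssim\sum_{L\le K}L\varepsilon_L\lesssim K\varepsilon_K. \tag{4.11}$$
For the last inequality, note that $L\varepsilon_L$ equals $L^{\max(\gamma,1-\gamma)}d_L$ times a factor independent of $L$. The exponent is at least $1/2>\delta$, so the sum is geometric.

**4.3 Proposition.** *The final symbol satisfies*
$$|\mathcal D_{\kappa N}\sigma_{\kappa N}|_{\rho_0/32}\lesssim\Lambda^\gamma+\sum_{\Lambda<K\le\kappa N}\lambda_Kd_K^2.$$

**Proof.** Let $y_K=\mathcal D_K\sigma_K$. Since $\sigma_\Lambda$ depends on neither $x$ nor $t$, we have $y_\Lambda=\mathcal S[\chi_\Lambda m]\sigma_\Lambda=O(\Lambda^\gamma)$. Moreover, $y_K=(1+\mathcal T_K)y_{K/2}+z_K$ with
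$$z_K=(\mathcal D_K-\mathcal D_{K/2})\sigma_K+[\mathcal D_{K/2},\mathcal T_K]\sigma_{K/2}.$$
By Proposition 4.2, it is enough to show that
$$|z_K|_{\rho_0/16}\lesssim K^\gamma d_K\varepsilon_K=\lambda_Kd_K^2.$$
We write $\equiv$ for equality up to terms that obey this bound, and we abbreviate $\sigma=\sigma_{K/2}$ and $\phi=\phi_K$. In each term below the radius is reduced at most twice, starting from $\rho_0/4$. So the factors $(\rho-\rho')^{-2}$ are fixed constants.

a) By (4.5) and (4.8),
$$(\mathcal D_K-\mathcal D_{K/2})\sigma_K=\mathcal S[\psi_Km]\sigma+\mathcal S[\psi_Km]\mathcal T_K\sigma+(\psi_Kv)\partial_x\sigma_K+\mathcal E[\psi_Km]\sigma_K.$$
The Fourier coefficients of $\psi_Kv$ have $\ell^1$ norm $O(K^{\gamma-1}d_K)$. Hence (4.7), (4.10) and (4.11) show that this expression is $\equiv\mathcal S[\psi_Km]\sigma$.

b) The same estimates bound the products, in either order, of $\mathcal T_K$ with $\mathcal S[\chi_{K/2}m]$ and with $\mathcal E[\chi_{K/2}m]$. So these two operators contribute $\equiv0$ to the commutator.

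c) In $\mathcal W\mathcal T_K\sigma$ we replace $\omega(\xi+l+p)-\omega(\xi)$ by $\omega(\xi+p)-\omega(\xi)$. The error, like the whole term $\mathcal T_K\mathcal W\sigma$, is of size $\varepsilon_KN^\alpha|\partial_x\sigma|\lesssim\varepsilon_K\cdot N^\alpha K\varepsilon_K$. Since $N^\alpha\lambda_K\le K^\alpha$, we have $N^\alpha K\varepsilon_K\le K^\gamma d_K$. Thus
$$[\mathcal W,\mathcal T_K]\sigma\equiv i\sum_pm_pe^{ipx}\big(\omega(\xi+p)-\omega(\xi)\big)\phi(p)\sigma.$$

d) Equation (3.1) gives
$$[\partial_t+(\chi_{K/2}v)\partial_x,\mathcal T_K]=-i\sum_pm_pe^{ipx}\omega(p)\phi(p)+\frac i2\sum_{p,q}m_pm_qe^{i(p+q)x}\Gamma(p,q),$$
where
$$\Gamma(p,q)=\chi_{K/2}(p)b(p)q\,\phi(q)+\chi_{K/2}(q)b(q)p\,\phi(p)-\nu(p,q)\phi(p+q).$$
By symmetry we may take $|p|\le|q|$. Then $\Gamma=0$ unless $|q|\ge K/4$.

Suppose first that $|q|\le4K$. If $|p|<K/2$, then
$$\Gamma=b(p)q\big(\phi(q)-\phi(p+q)\big)-\big(2pb(p)+(2q+p)b(q)\big)\phi(p+q).$$
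By (4.9), the norm of this operator is $O\big(\lambda_KK^{-2}(\langle p\rangle^{1-2s}+K^{1-2s})\big)$. If $|p|\ge K/2$, the same bound holds for each of the three terms of $\Gamma$. By (4.1), this region contributes $O(\lambda_KK^{-2}\cdot K^\gamma d_K\cdot K^{2-\gamma}d_K)=O(\lambda_Kd_K^2)$.

If $|q|>4K$, only the last term of $\Gamma$ survives, and $|p+q|\le2K$. By (3.3), its norm is $O(\lambda_KK^{-1}|p|^{-s}|q|^{-s})$. We apply the Cauchy–Schwarz inequality for each of the $O(K)$ values of $p+q$, and again obtain $O(\lambda_Kd_K^2)$.

Adding a)–d), we find
$$z_K\equiv\mathcal S[\psi_Km]\sigma-i\sum_pm_pe^{ipx}\,\Omega(p,\xi)\phi(p)\sigma,$$
and the right-hand side is zero by the definition of $\phi$. $\square$

## 5. Interactions of high frequencies and global existence

It remains to remove the interactions in which no frequency is small compared with $N$. One quadratic change of the unknown suffices. Let $\tilde\psi=\chi_{4N}-\chi_{N/8}$, which equals $1$ on $[N/4,4N]$, and put
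$$\beta(p,q)=-\tilde\psi(p+q)\,(1-\chi_{\kappa N}(p))(1-\chi_{\kappa N}(q))\frac{\nu(p,q)}{2\Omega(p,q)},$$
$$\mathcal B(f,g)=\sum_{p,q}\beta(p,q)f_pg_qe^{i(p+q)x},\qquad w=m+\mathcal B(m,m).$$
On the support of $\beta$ we have $|p|\asymp|q|\gtrsim N$. There $|\nu|+N|\nabla\nu|\lesssim N^{1-2s}$ by (3.3), $|\Omega|\gtrsim N^{2\gamma}$ by Proposition 3.3, and $|\nabla\Omega|\lesssim N^\alpha(|q|/N)^2$. Hence
$$|\beta|\lesssim N^{-2},\qquad|\nabla\beta|\lesssim N^{-3}(|q|/N)^2. \tag{5.1}$$
Define
$$g_N=g_N(m)=\sum_{P\ge\kappa N/2}(P/N)^7\Big(\sum_{P\le|k|<2P}|m_k|^2\Big)^{1/2}.$$
Since $r\ge8$, Young's inequality gives
$$\sum_NN^{2r}g_N^2\lesssim\|m\|_r^2. \tag{5.2}$$

**5.1 Proposition.** *We have*
$$\|\mathcal B(m,m)\|\lesssim N^{-\gamma}g_N,\qquad\big\|\Pi\big(w_t+i\omega(D)w+\mathcal N_{\kappa N}w\big)\big\|\lesssim g_N.$$

**Proof.** For the first bound we use (5.1). We estimate the factor of higher frequency in $\ell^2$, and the other one in $\ell^1$ by (4.1).

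For the second bound let $u=\chi_{\kappa N}m$. By (3.1),
$$m_t+i\omega(D)m+\mathcal N_{\kappa N}m=\tfrac12\mathcal N(u,u)-\tfrac12\mathcal N(m-u,m-u).$$
The projection $\Pi$ annihilates the first term on the right. The second is cancelled, after applying $\Pi$, by the quadratic part of $(\partial_t+i\omega(D))\mathcal B(m,m)$. What is left is the projection of
$$i\sum\big[\chi_{\kappa N}(k_1)\nu(k_1,k_2+k_3)\beta(k_2,k_3)-\nu(k_1,k_2)\beta(k_1+k_2,k_3)\big]m_{k_1}m_{k_2}m_{k_3}e^{i(k_1+k_2+k_3)x}.$$

Let $\Theta$ be the sum of the bracket over all permutations of the frequencies. Order them so that $|k_1|\le|k_2|\le|k_3|$, and let $P\le|k_3|<2P$. All terms vanish unless $|k_2|\ge\kappa N/2$. We claim that
$$|\Theta|\lesssim N^{-2}(P/N)^3\big(\langle k_1\rangle^{1-2s}+N^{1-2s}\big). \tag{5.3}$$
If $|k_1|\ge\kappa N/2$, this holds for each term separately. If $|k_1|<\kappa N/2$, then $\beta(k_1,\cdot)=0$, so
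$$\tfrac12\Theta=\nu(k_1,k_2+k_3)\beta(k_2,k_3)-\nu(k_1,k_2)\beta(k_1+k_2,k_3)-\nu(k_1,k_3)\beta(k_2,k_1+k_3).$$
In each nonzero term, the second argument $q$ of $\nu$ satisfies $N\lesssim|q|\lesssim P$. Replacing $\nu(k_1,q)$ by $b(k_1)q$ therefore makes an error that obeys (5.3). After this replacement the expression becomes
$$b(k_1)\Big[k_2\big(\beta(k_2,k_3)-\beta(k_1+k_2,k_3)\big)+k_3\big(\beta(k_2,k_3)-\beta(k_2,k_1+k_3)\big)\Big]. \tag{5.4}$$
By (5.1), the square bracket is $O(|k_1|N^{-2}(P/N)^3)$. This proves (5.3).

By (4.1), the sum over $k_1$ with the weight in (5.3) is $O(N^\gamma(P/N)^2)$, and the sum over $k_2$ is $O(N^{2-\gamma}(P/N)^2)$. We estimate the third factor in $\ell^2$ and sum over $P$, which gives $O(g_N)$. $\square$

**Proof of Theorem 3.2.** The case $s\ge3/2$ is Corollary 8.2, so let $s<3/2$. For each $N\ge\Lambda/\kappa$, put
$$F_N(m)=\operatorname{Re}\big(\operatorname{Op}(\sigma_{\kappa N})w,w\big),$$
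with the symbol and the function $w$ constructed for this $N$. By (4.11) and Proposition 5.1, we have $\|\Pi w\|\lesssim g_N$ and
$$F_N=\sum_{k>0}\psi_N(k)|m_k|^2+O(\Lambda^{-\gamma}g_N^2).$$
The functions $\psi_N$ are nonnegative, and their sum is $1$ for $|k|\ge\Lambda/\kappa$. The lower modes are bounded by (3.2). In view of (5.2), we can fix a large $\Lambda$ and then a constant $C_0$ so that
$$\mathcal F(m):=C_0+\sum_{N\ge\Lambda/\kappa}N^{2r}F_N(m)\asymp1+\|m\|_r^2,\qquad\mathcal F\ge2.$$

By (4.4) and Propositions 4.3 and 5.1,
$$|\dot F_N|\lesssim\Big(\Lambda^\gamma+\sum_{\Lambda<K\le\kappa N}\lambda_Kd_K^2\Big)g_N^2.$$
If $s<1$, then $\alpha>0$ and the sum over $K$ is bounded. If $s>1$, it is $O(\log\mathcal F)$ by (4.2). Since $m$ is smooth, the series defining $\mathcal F$ can be differentiated term by term, and we obtain
$$|\dot{\mathcal F}|\le C\mathcal F\quad(s<1),\qquad|\dot{\mathcal F}|\le C\mathcal F\log\mathcal F\quad(1<s<3/2). \tag{5.5}$$
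This gives the stated bounds on the whole interval of existence. By Proposition 8.1, that interval is $\mathbb R$. $\square$

## 6. Metrics without rotational symmetry

Let $A$ be as in Theorem 2.4, with $1/2<s<3/2$. Then $\alpha<\gamma<1$. Since $A$ is real and symmetric, its principal symbol has the form $a(x)|\xi|^{2s}$.

Under a change of coordinate $x=\varphi(y)$, the vector field $v$ becomes $(v\circ\varphi)/\varphi'$ and the quadratic differential $m$ becomes $\varphi'^2\,m\circ\varphi$. The coefficient $a$ then becomes $(a\circ\varphi)\varphi'^{\,3-2s}$. As $s\ne3/2$, we can choose $\varphi$ to make this coefficient constant, and rescale time to make it equal to $1$. The right-hand side of (1.1) turns into $v_{xxx}+\mathcal L_v\bar m$, where $\bar m$ is the Schwarzian derivative of $\varphi$. Thus it suffices to study
$$m_t+\mathcal L_vm=v_{xxx}+\mathcal L_v\bar m,\qquad v=A^{-1}m=b(D)m+Bm. \tag{6.1}$$
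Here $b(\xi)=\langle\xi\rangle^{-2s}$, the operator $B$ is symmetric of order $-2s-1$, and $\bar m$ is a fixed smooth function. The energy $\int vm\,dx$ is conserved, so (3.2) still holds.

Equation (6.1) is equation (3.1) with the additional right-hand side
$$Y=Rm-\mathcal L_Vm,\qquad V=Bm,\qquad R=\partial_x^3B+(2\bar m\partial_x+\bar m_x)A^{-1}.$$
Since $\|V\|_{s+1}\lesssim1$ and $s>1/2$, we have $\sum|p||V_p|\lesssim1$. The operator $R$ has order $\alpha$, and $R+R^*$ has negative order. Write $Re^{iqx}=\sum_pt_p(q)e^{i(p+q)x}$. The standard description of pseudodifferential operators on the circle [RT] gives, for every $n$,
$$|t_p(q)|+\langle q\rangle|t_p(q+1)-t_p(q)|\le C_n\langle p\rangle^{-n}\langle q\rangle^\alpha. \tag{6.2}$$

**Proof of Theorem 2.4 for $s\neq1$.** For $s\ge3/2$ see Corollary 8.2. Otherwise let $\mathcal F$ be the functional of Section 5 for the multiplier $b$. The proof of (5.5) bounds the derivative of $\mathcal F$ along the vector field (3.1) at every smooth $m$ with $\|m\|_{-s}\le M$. So it is enough to show that its derivative in the direction $Y$ is $O(\mathcal F)$. We denote this derivative by $\partial_Y$.

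Let $\hat m$ have the Fourier coefficients
$$\hat m_k=\sum_{p+q=k}\eta_p|m_q|,\qquad\eta_p=|p||V_p|+\langle p\rangle^{-r-5}.$$
Then $\hat m_k\ge|m_k|$ and $\|\hat m\|_r\lesssim1+\|m\|_r$. Indeed, for $|p|\le|q|$ we use $\sum\eta_p\lesssim1$. For $|q|<|p|$ we use $\sum\langle q\rangle^{-2s}|m_q|\lesssim1$ and $\|V\|_{r+2s+1}\lesssim\|m\|_r$. Put $\hat g_N=g_N(\hat m)$. By (5.2), it suffices to prove that $|\partial_YF_N|\lesssim\hat g_N^2$.

Let $\sigma=\sigma_{\kappa N}$, $\Sigma=\operatorname{Op}(\sigma)$ and $\bar V=\chi_{\kappa N}V$. Let $\bar R$ be the operator with entries $\chi_{\kappa N}(p)t_p(q)$, and put $Q=\bar R-\bar V\partial_x$. We prove three estimates.

a) *The symbol $\partial_Y\sigma+\bar V\partial_x\sigma$ is bounded.* The symbols $y_K=\partial_Y\sigma_K+\bar V\partial_x\sigma_K$ satisfy the recursion of Proposition 4.2, with $y_\Lambda=0$ and
$$z_K=\Big(\mathcal T_K[Rm]+i\sum_{p,q}V_pm_qe^{i(p+q)x}\big[\chi_{\kappa N}(p)q\,\phi_K(q)-(2p+q)\phi_K(p+q)\big]\Big)\sigma_{K/2}.$$
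The first term is $O(K^{\alpha-\gamma})$, because $\|Rm\|_{-s-\alpha}\lesssim1$. By (4.9), the square bracket is $O(|p|K^{-2})$. The region $|q|\le4K$ therefore contributes $O(K^{-\gamma})$. In the remaining region $|p+q|\le2K$, and the Cauchy–Schwarz inequality gives $O(K^{-1}\|V\|_{s+1}\|m\|_{-s})$. All these bounds are summable in $K$.

b) *The operator $\Sigma Q+Q^*\Sigma-\operatorname{Op}(\bar V\partial_x\sigma)$ is bounded on $L^2$.* For a term $e^{ilx}f$ of $\sigma$, the part $-\bar V\partial_x$ of $Q$ contributes to $\Sigma Q+Q^*\Sigma$ the symbol
$$i\sum_p\bar V_pe^{i(l+p)x}\big[(\xi+l+p)f(\xi)-\xi f(\xi+p)\big].$$
The sum of these symbols is $\bar V\partial_x\sigma+O(\sum|p||V_p|)$. The part $\bar R$ contributes $[\Sigma,\bar R]+(\bar R+\bar R^*)\Sigma$. The second term is bounded by Schur's test. The commutator has the entries
$$\chi_{\kappa N}(p)\big(f(q+p)t_p(q)-t_p(q+l)f(q)\big).$$
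By (6.2) and (4.11), its norm is $O\big(N^{\alpha-1}(1+|\partial_x\sigma|_{\rho_0/4})\big)=O(N^{\alpha-\gamma})$.

c) *We have $\|\Pi(\partial_Yw-Qw)\|\lesssim\hat g_N$.* Let
$$Z=Y-Qm=(R-\bar R)m-(V-\bar V)m_x-2V_xm.$$
If $|p|\ge\kappa N$ and $|k|\ge\kappa N$, then $\langle k-p\rangle\lesssim|p||k|/N$. Hence $|Z_k|\lesssim(|k|/N)\hat m_k$ for $|k|\ge\kappa N$. Now
$$\partial_Yw-Qw=Z+2\mathcal B(Z,m)+\big(2\mathcal B(Qm,m)-Q\mathcal B(m,m)\big).$$
After applying $\Pi$, the first two terms are $O(\hat g_N)$, as in Proposition 5.1. In the last bracket, each of the two terms containing $\bar R$ is $O(N^{\alpha-\gamma}\hat g_N)$. The terms containing $\bar V$ combine into a trilinear expression in $\bar V_{k_1}$, $m_{k_2}$, $m_{k_3}$, whose multiplier is $i$ times the square bracket in (5.4). So they contribute $O(N^{-\gamma}g_N\sum|p||V_p|)$.

Finally, $\partial_YF_N$ is the real part of
$$\big((\operatorname{Op}(\partial_Y\sigma)+\Sigma Q+Q^*\Sigma)w,w\big)+\big(\Sigma(\partial_Yw-Qw),w\big)+\big(\Sigma w,\partial_Yw-Qw\big).$$
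The operator in the first term, like $\Sigma$, involves only the frequencies in $[N/4,4N]$. By a)–c), the whole expression is $O(\hat g_N^2)$. Thus (5.5) holds for (6.1), and the solutions are global by Proposition 8.1. $\square$

## 7. Wave breaking for the metrics of order one

For CH and HS the following argument is classical [CH, CE, HS]. In the general case we also have to control singular integral terms.

**Proof of Theorems 2.3 and 2.4 for $s=1$.** Put
$$w=v_x,\qquad n(t)=-\min_xw,\qquad G=w_t+(v+1)w_x+\tfrac12w^2.$$
The mean of $G$ is $-\frac12\|w\|^2$. The extrema of $w$ are locally Lipschitz in $t$, and almost everywhere
$$\dot n\ge\tfrac12n^2-\max G,\qquad\frac d{dt}\max w\le\max G. \tag{7.1}$$
For the $\dot H^1$ metric, equation (1.1) says that $G_x=0$. So $\dot n\ge n^2/2$, and every nonzero solution breaks down.

All other cases have the form (6.1) with $A=-\partial_x^2+A'$, where $A'$ has order one. With $\mu=A'v-\bar m$, the equation can be written in the two forms
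$$G_x=A'v_t+(v\mu)_x+w\mu,\qquad Av_t=\big((v+1)w\big)_{xx}-\big(\tfrac12w^2+v\mu\big)_x-w\mu.$$
Take $v(x,0)=L^{-1/2}g(Lx)$, where $g$ is a nonzero even test function and $L$ is large. The energy is bounded uniformly in $L$, so $\|v\|_1+\|\mu\|\lesssim1$ at all times. Initially $\max w=n\asymp L^{1/2}$ and $\|m\|\asymp n^2$.

Let $\theta=1/20$. Pseudodifferential operators of order zero are bounded on $C^\theta$ [Tay], and $H^1\subset C^{1/2}$. The second form of the equation therefore gives $\|v_t\|_{C^\theta}\lesssim1+\|w\|_{C^\theta}$. The same bound holds for $\sup|\mu|$, and $w\mu$ is bounded in $L^1$. Integrating the first form and interpolating, we get
$$\sup|G|\lesssim1+\|w\|_{C^\theta}\lesssim1+(\sup|w|)^{1-2\theta}\|m\|^{2\theta}. \tag{7.2}$$
Multiplying (6.1) by $m$, we also get
$$\frac d{dt}\log\|m\|\le\tfrac32n+C. \tag{7.3}$$

For large $L$, (7.2) gives $\sup|G|\le n^2/8$ at $t=0$. Consider an interval $[0,t_1]$ on which $\sup|G|\le n^2/4$. There (7.1) gives $\dot n\ge n^2/4\ge\frac d{dt}\max w$. It follows that
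$$\sup|w|=n,\qquad t_1<4/n(0),\qquad\int_0^tn\le4\log\big(n(t)/n(0)\big).$$
Then $\|m\|\lesssim n^6$ by (7.3), and (7.2) gives $\sup|G|\le Cn^{3/2}\le n^2/8$ if $L$ is large. By continuity, the bound on $G$ holds as long as the solution is smooth. Hence the solution cannot be continued to the time $4/n(0)$. $\square$

**7.1 Question.** Does Theorem 2.4 remain true for $0\le s\le1/2$? In this range we have treated only rotation-invariant metrics. It would also be interesting to find the true rate of growth of the Sobolev norms, and to decide what happens for non-classical symbols of order two, such as $1+k^2+|k|^{2\tau}$ with $1/2<\tau<1$.

## 8. Appendix: Local existence

We recall the standard energy method for two classes of equations.

*A.* Equation (3.1), with $b$ regular of order $-2s\le0$.

*B.* The equation $m_t+\mathcal L_vm=Jm$ with $v=A^{-1}m$. Here $A$ is as in Theorem 2.4, and $J$ is a pseudodifferential operator whose symmetric part with respect to each $H^r$ inner product is bounded.

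Class B contains (1.1) for $s\ge3/2$, since $J=\partial_x^3A^{-1}$ is then bounded. It also contains (6.1), where $J=-i\omega(D)+R$.

**8.1 Proposition.** *In both classes, smooth data have a unique local smooth solution, which can be continued as long as $\|m\|_2$ stays bounded. For $r\ge2$,*
$$\Big|\frac d{dt}\|m\|_r^2\Big|\lesssim\Big(1+\sum_k\langle k\rangle^{1-2s}|m_k|\Big)\|m\|_r^2. \tag{8.1}$$

**Proof.** Let $e(k)=\langle k\rangle^{2r}$. In class A the derivative equals $-\frac i3\sum E\,m_{k_1}m_{k_2}m_{k_3}$, summed over $k_1+k_2+k_3=0$. With $b_j=b(k_j)$ and $e_j=e(k_j)$,
$$E=b_1\big[(k_1-k_2)e_2+(k_1-k_3)e_3\big]+e_1\big[(k_2-k_1)b_2+(k_3-k_1)b_3\big]+(k_2-k_3)\big[b_2e_3-b_3e_2\big].$$
This expression is symmetric, so we may take $|k_1|\le|k_2|\le|k_3|$. Each bracket vanishes when $k_1=0$. The mean value theorem gives $|E|\lesssim\langle k_1\rangle^{1-2s}\langle k_2\rangle^r\langle k_3\rangle^r$, and (8.1) follows.

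In class B the nonlinear contribution is a sum over $p+q+k=0$ of $v_pm_qm_k$, with the multiplier $(2p+q)e(k)+(2p+k)e(q)$. If $p$ is the smallest frequency, the multiplier is $O(|p|\langle q\rangle^r\langle k\rangle^r)$. If $q$ is the smallest, it is $O(\langle q\rangle^{1-2s}\langle p\rangle^{r+2s}\langle k\rangle^r)$, because $2s>1$. The case of $k$ is symmetric. Moreover, $\sum|p||v_p|\lesssim\sum\langle k\rangle^{1-2s}|m_k|$ by the analogue of (6.2) for $A^{-1}$. This gives (8.1).

The same estimate holds for the Galerkin approximations, and the sum in (8.1) is $O(\|m\|_2)$. So these approximations are bounded in every $H^r$ on a time interval that depends only on $\|m(0)\|_2$. Existence and continuation follow by compactness.

Uniqueness follows from the $L^2$ estimate for the difference of two solutions. In class A it uses the bound $\nu(p,q)-\nu(-p,p+q)=O(\langle p\rangle)$. In class B it uses the boundedness of $\partial_xA^{-1}$. $\square$

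**8.2 Corollary** (cf. [EK, PW, BKP]). *For $s\ge3/2$, the solutions of (1.1) in both classes are global and satisfy the bounds of Theorem 3.2.*

**Proof.** By (3.2) and the Cauchy–Schwarz inequality, the sum in (8.1) is bounded if $s>3/2$. If $s=3/2$, we split it at $\langle k\rangle=2+\|m\|_r$ and find that it is $O\big(\log^{1/2}(2+\|m\|_r)\big)$. $\square$
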